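\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}

\title{A short proof of the solvability of the non-linear Dirichlet problem with integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Bayraktar and Song on the unique solvability of a non-linear Dirichlet problem with jumps. A mollified subsolution is shown to be a classical subsolution, up to a small error. This gives both uniqueness and the boundary values of the Perron envelope, and a translation then makes the envelope continuous. Neither the Skorohod topology nor the Jensen--Ishii lemma is used. The only result quoted in the proof is It\^o's formula.
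\end{abstract}

\section{Introduction}

\subsection*{Problem setup}
We study the equation
\begin{equation}\label{eq:pde}
F(u,x)+u(x)-\ell(x)=0,\quad x\in O,
\end{equation}
subject to the exterior condition
\begin{equation}\label{eq:bd}
u(x)=g(x),\quad x\in O^c.
\end{equation}
The operator is $F(u,x)=-\inf_{a\in[\underline a,\overline a]}\cL_a u(x)$, where
\begin{align*}
\cL_a u(x)={}&\tfrac12\operatorname{tr}\big(A(a)D^2u(x)\big)+b(a)\cdot Du(x)\\
&+\int_{\R^d}\big(u(x+y)-u(x)-Du(x)\cdot y\,I_{B_1}(y)\big)\,\nu(dy)
\end{align*}
and $A(a)=\sigma(a)\sigma(a)'$ is the covariance matrix of the diffusion coefficient $\sigma(a)$. We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. The following is in force throughout.

\begin{assumption}\label{a:main}
\leavevmode
\begin{enumerate}
\item $O\subset\R^d$ is nonempty, open and bounded.
\item $b$ and $\sigma$ are bounded Borel functions on $[\underline a,\overline a]$, and $\ell,g\in C_0(\R^d)$.
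\item $\nu$ is a L\'evy measure: $\nu(\{0\})=0$ and $\int(1\wedge|y|^2)\,\nu(dy)<\infty$.
\end{enumerate}
\end{assumption}

This contains the setting of Bayraktar and Song \cite{BS18}, who also ask that $O$ be connected, that $b$ and $\sigma$ be Lipschitz, and that $\nu$ have a continuous density away from the origin.

\subsection*{Literature review and a motivating example}
Since $F$ may be degenerate, the data $g$ need not be attained continuously. The standard route to a continuous solution combines the comparison principle of Barles and Imbert \cite{BI08} with Perron's method and with barriers at the boundary. Barriers are constructed in \cite{BCI08,Mou17,GMS19} under geometric conditions on $\partial O$ and non-degeneracy conditions on the operator. The following problem, in which the domain has corners and the gradient term may have the highest order, motivated a probabilistic criterion.

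\begin{example}[from \cite{BS18}]\label{e:square}
For $\alpha\in(0,2)$, find a continuous viscosity solution of
\[
|\partial_{x_1}u|+(-\Delta)^{\alpha/2}u+u-1=0\ \text{ in } O=(-1,1)^2,\qquad u=0\ \text{ on }O^c.
\]
\end{example}

The main theorem of \cite{BS18} settles this example. It asserts that \eqref{eq:pde}--\eqref{eq:bd} has a unique continuous solution if $g$ is a subsolution and some Lipschitz feedback makes the associated jump diffusion leave $\bar O$ at once from every boundary point.

The proof in \cite{BS18} uses the expected cost of this feedback as a barrier, and its main work is to show that the cost is continuous. This requires continuity theorems for the exit time and exit point in the Skorohod topology, the strong Markov property, Meyer's theorem on totally inaccessible times, and a stability estimate for stochastic differential equations. Uniqueness is imported from \cite{BI08}, where it rests on a nonlocal Jensen--Ishii lemma, by way of an equivalence between two definitions of viscosity solution. Han, Song and Wang \cite{HSW19} extend the construction of the barrier to Feller processes, again through the Skorohod topology. We know of no other proof of the theorem.

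\subsection*{Work outline}
We prove the theorem of \cite{BS18}, in the slightly stronger form of Theorem~\ref{t:main}, with none of these tools. The proof uses the facts that $F$ is convex and that its coefficients do not depend on $x$. It has three parts.
\begin{enumerate}
\item A mollified subsolution is, up to a small error, a classical subsolution (Theorem~\ref{t:smooth}). It can serve as a test function, which gives uniqueness.
\item It can also be inserted in It\^o's formula. This bounds all subsolutions near a boundary point $z$ in terms of an exit time (Proposition~\ref{p:boundary}). To start from a nearby point we simply translate the path issued from $z$, so the exit time is plainly small.
\item A small translate of a subsolution, slightly lowered, can be glued to $g$. Hence the supremum of all subsolutions is continuous, and it solves the problem (Proposition~\ref{p:perron}).
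\end{enumerate}

Each part has a history. The relation between viscosity and distributional subsolutions of convex local equations is studied by Lions \cite{Lio83}, Ishii \cite{Ish95}, and Harvey and Lawson \cite{HL13}. Mollified subsolutions of Bellman equations are a basic tool of Krylov \cite{Kry98} and, with jumps, of \cite{JKL08}. Our proof of Theorem~\ref{t:smooth} uses resolvents as test functions, in the spirit of Evans \cite{Eva80}. The second part adapts the classical treatment of regular points for Brownian motion \cite[Section~4.2]{KS91}; see \cite{BSY11} for related criteria for controlled diffusions. The translation in the third part is Walsh's argument for plurisubharmonic envelopes \cite{Wal68}, and the bump arguments that follow it are Ishii's \cite{Ish87}. What we contribute is the direct proof of Theorem~\ref{t:smooth} for arbitrary L\'evy operators, and the observation that these devices suffice for the whole theorem.

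Section~\ref{s:exist} deduces the main result from three propositions and proves the one on Perron's method. Section~\ref{s:smooth} proves the other two. The appendix treats two variants of the formulation found in \cite{BS18}, and is not used in the proof.

\section{Existence of a unique solution}\label{s:exist}

\subsection{Viscosity properties}
Let $\|\cdot\|$ be the supremum norm on $\R^d$, and let $C_b^\infty$ consist of the smooth functions that are bounded together with each of their derivatives. For $\phi\in C_b^\infty$ put $\|\phi\|_{C^2}=\|\phi\|+\|D\phi\|+\|D^2\phi\|$ and
\[
G\phi=F(\phi,\cdot)+\phi=\sup_a\,(\phi-\cL_a\phi).
\]
Each $\cL_a$ commutes with translations and, by Fubini's theorem, with convolution by a probability measure. Also $G(\phi+c)=G\phi+c$ for constants $c$. By Taylor's formula there is a constant $C$, independent of $a$, such that
\begin{equation}\label{eq:bound}
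\|\cL_a\phi\|\le C\|\phi\|_{C^2},\qquad \|G\phi-G\psi\|\le C\|\phi-\psi\|_{C^2}.
\end{equation}
Taking for $\psi$ a translate of $\phi$ shows that $G\phi$ is continuous.

We say that $\phi$ \emph{touches $u$ from above at $x$} if $\phi\ge u$ on $\R^d$ and $\phi(x)=u(x)$, and similarly from below. The next definition is the first one in \cite[Section~2.1]{BS18}, applied to continuous functions.

\begin{definition}\label{d:visc}
A function $u:\R^d\to\R$ has the \emph{subsolution property} at $x$ if $G\phi(x)\le\ell(x)$ for every $\phi\in C_b^\infty$ touching $u$ from above at $x$. It has the \emph{supersolution property} at $x$ if $G\phi(x)\ge\ell(x)$ for every $\phi\in C_b^\infty$ touching $u$ from below at $x$.

A \emph{subsolution} (resp.\ \emph{supersolution}) of \eqref{eq:pde}--\eqref{eq:bd} is a continuous function on $\R^d$ that equals $g$ on $O^c$ and has the corresponding property at each point of $O$. A \emph{solution} is both.
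\end{definition}

Subsolutions belong to $C_0(\R^d)$, so they are bounded and uniformly continuous. Adding a constant to $\phi$ puts the subsolution property at $x$ in the form
\begin{equation}\label{eq:max}
G\phi(x)+(u-\phi)(x)\le\ell(x)\quad\text{whenever $u-\phi$ has a global maximum at $x$}.
\end{equation}
The inequality here says that $\cL_a\phi(x)\ge u(x)-\ell(x)$ for all $a$. For supersolutions, the reverse of \eqref{eq:max} holds at global minima.

\subsection{Perron's method}

\begin{proposition}[Comparison principle]\label{p:cp}
Every subsolution $u$ lies below every supersolution $v$.
\end{proposition}

The proof is in Section~\ref{s:cp}. Now let $\cS$ be the set of all subsolutions, and define
\[
U(x)=\sup_{u\in\cS}u(x).
\]

\begin{proposition}[Perron's method]\label{p:perron}
Suppose that $g\in\cS$, that $U$ is bounded, and that
\begin{equation}\label{eq:attain}
\lim_{x\to z}(U-g)(x)=0\quad\text{for all }z\in\partial O.
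\end{equation}
Then $U$ is a solution of \eqref{eq:pde}--\eqref{eq:bd}.
\end{proposition}

\begin{proof}
We use the following gluing rule. \emph{Let $u\in\cS$ and let $v$ be continuous. If the set $\{v>u\}$ lies in $O$ and $v$ has the subsolution property on it, then $v\le U$.} Indeed, a function touching $u\vee v$ from above at $x$ touches $v$ there if $v(x)>u(x)$, and touches $u$ otherwise. Hence $u\vee v\in\cS$.

\textbf{Step 1: $U$ is continuous.} Fix $\eps>0$. By \eqref{eq:attain}, the closure $K$ of $\{U>g+\eps\}$ is a compact subset of $O$. For all sufficiently small $h\in\R^d$,
\[
K-h\subset O,\qquad \|g(\cdot+h)-g\|\le\eps,\qquad\|\ell(\cdot+h)-\ell\|\le\eps.
\]
Take such an $h$ and any $u\in\cS$, and put $v=u(\cdot+h)-2\eps$. Suppose $v(x)>g(x)$. Then $u(x+h)>g(x+h)+\eps$, so $x+h\in K$ and $x\in O$. If $\phi$ touches $v$ from above at $x$, then $\phi(\cdot-h)+2\eps$ touches $u$ from above at $x+h$, so
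\[
G\phi(x)\le\ell(x+h)-2\eps\le\ell(x).
\]
Gluing $v$ to $g$ gives $v\le U$. Taking the supremum over $u$, we get $U(\cdot+h)\le U+2\eps$ for all small $h$. Thus $U$ is uniformly continuous.

\textbf{Step 2: $U\in\cS$.} Clearly $U=g$ on $O^c$. Suppose $\phi$ touches $U$ from above at $x\in O$ and $G\phi(x)>\ell(x)$. Choose a closed ball $B\subset O$ about $x$ on which $G\phi>\ell$. By \eqref{eq:bound}, there is a smooth $\beta$ supported in $B$, with $\beta(x)>0$, so small that $G(\phi-\beta)>\ell$ on $B$. Pick $u\in\cS$ with $u(x)>U(x)-\beta(x)$. Then $u-(\phi-\beta)$ is positive at $x$ and nonpositive outside $B$. It therefore has a positive global maximum at a point of $B$, which contradicts \eqref{eq:max}.

\textbf{Step 3: $U$ is a supersolution.} Suppose $\phi$ touches $U$ from below at $x\in O$ and $G\phi(x)<\ell(x)$. Choose $B$ and $\beta$ in the same way, so that $v=\phi+\beta$ satisfies $Gv<\ell$ on $B$. If $\psi$ touches $v$ from above at $y\in B$, then $\cL_a(\psi-v)(y)\ge0$ for all $a$, and so $G\psi(y)\le Gv(y)<\ell(y)$. Since $\{v>U\}\subset B$, gluing $v$ to $U$ gives $v\le U$. This is false at $x$.
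\end{proof}

\subsection{Exit times of a controlled jump diffusion}
Fix a filtered probability space satisfying the usual conditions. Let it carry, relative to its filtration, a standard Brownian motion $W$ and a c\`adl\`ag L\'evy process $L$ with generating triplet $(0,\nu,0)$. A \emph{control} is a progressively measurable process $\gamma$ with values in $[\underline a,\overline a]$. Set
\[
Z^\gamma_t=\int_0^t b(\gamma_s)\,ds+\int_0^t\sigma(\gamma_s)\,dW_s+L_t,\qquad
\hat\tau^\gamma(x)=\inf\{t>0:x+Z^\gamma_t\notin\bar O\}.
\]

\begin{definition}
A point $z\in\partial O$ is \emph{regular} if there is a control $\gamma$ with $\hat\tau^\gamma(z)=0$ almost surely.
\end{definition}

In \cite{BS18}, where $b$ and $\sigma$ are Lipschitz, $\cM$ denotes the set of Lipschitz maps $m:\R^d\to[\underline a,\overline a]$ with the following property: for every $z\in\partial O$, the solution of
\[
X_t=z+\int_0^t b(m(X_s))\,ds+\int_0^t\sigma(m(X_s))\,dW_s+L_t
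\]
satisfies $\inf\{t>0:X_t\notin\bar O\}=0$ almost surely. The control $\gamma_t=m(X_t)$ gives $X=z+Z^\gamma$. Hence every boundary point is regular when $\cM\neq\emptyset$.

\begin{proposition}\label{p:boundary}
If $g\in\cS$ and every point of $\partial O$ is regular, then $U$ is bounded and satisfies \eqref{eq:attain}.
\end{proposition}

The proof is in Section~\ref{s:boundary}.

\subsection{Main result}

\begin{theorem}\label{t:main}
Suppose that $\cM\ne\emptyset$ or, more generally, that every point of $\partial O$ is regular. If $g$ is a subsolution, then \eqref{eq:pde}--\eqref{eq:bd} has exactly one continuous viscosity solution.
\end{theorem}

\begin{proof}
By Propositions~\ref{p:boundary} and~\ref{p:perron}, $U$ is a solution. By Proposition~\ref{p:cp}, there is no other.
\end{proof}

\begin{remark}
The case $\cM\ne\emptyset$ is the main theorem of \cite[Section~2.4]{BS18}. The continuity results for exit times and feedback costs in \cite{BS18,HSW19} are of independent interest. Our proof bypasses them and does not recover them.
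\end{remark}

The first example below recovers the application in \cite{BS18}. The second shows that regularity of all boundary points is strictly weaker than $\cM\neq\emptyset$.

\begin{example}[Example~\ref{e:square} revisited]
Here $b(a)=(a,0)$ for $a\in[-1,1]$, $\sigma=0$, and $L$ is a rotationally symmetric stable process. The function $g=0$ is a subsolution, since $\ell=1$ on $O$. Take $\gamma=0$ and $z\in\partial O$. The square lies on one side of a line through $z$, so $z+L_t\notin\bar O$ with probability at least $1/2$ for every $t>0$. Thus $\hat\tau^\gamma(z)=0$ with probability at least $1/2$, and $z$ is regular by Blumenthal's zero-one law.
\end{example}

\begin{example}
Let $O$ be the unit disc in $\R^2$, and let $\sigma=0$, $\nu=0$ and $b(a)=(\cos a,\sin a)$ for $a\in[0,2\pi]$. Each $z\in\partial O$ is regular, by the constant control with $b(a)=z$. A map $m\in\cM$ would have to satisfy $b(m(z))\cdot z\ge0$ on $\partial O$, that is, $\cos(m(b(s))-s)\ge0$ for $s\in[0,2\pi]$. This is impossible, because $m(b(s))-s$ is continuous and its values at $0$ and $2\pi$ differ by $2\pi$. So $\cM=\emptyset$.
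\end{example}

\section{Smoothing of subsolutions}\label{s:smooth}

Propositions~\ref{p:cp} and~\ref{p:boundary} both follow from the next theorem. We derive them first, and prove the theorem in Section~\ref{s:proofsmooth}.

\begin{theorem}\label{t:smooth}
Let $u$ be bounded and uniformly continuous on $\R^d$, with the subsolution property at each point of an open set $V$. For every compact $K\subset V$ and every $\eps>0$, there is $\phi\in C_b^\infty$ such that
\[
\|\phi-u\|\le\eps\qquad\text{and}\qquad G\phi\le\ell+\eps\ \text{ on }K.
\]
\end{theorem}

We shall use It\^o's formula \cite[Theorem~II.33]{Pro04} in the following form. Let $\gamma$ be a control, $X=x+Z^\gamma$, $w\in C_b^\infty$ and $\lambda>0$. Then, for every stopping time $\theta$,
\begin{equation}\label{eq:dynkin}
w(x)=\E\Big[\int_0^\theta e^{-\lambda s}(\lambda w-\cL_{\gamma_s}w)(X_s)\,ds+e^{-\lambda\theta}w(X_\theta)\Big],
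\end{equation}
where the last term is zero on $\{\theta=\infty\}$. Indeed, It\^o's formula shows that the expression in brackets, with $t$ in place of $\theta$, is a local martingale. It is bounded by \eqref{eq:bound}, so optional stopping applies.

\subsection{Proof of Proposition~\ref{p:cp}}\label{s:cp}
Fix $\eps>0$. The set $K=\{u-v\ge\eps\}$ is a compact subset of $O$. Let $\phi$ be given by Theorem~\ref{t:smooth}, so that $\phi-v\le2\eps$ outside $K$. If $\sup(\phi-v)>2\eps$, then the supremum is attained at some $x\in K$, and the supersolution property of $v$ gives
\[
(\phi-v)(x)\le G\phi(x)-\ell(x)\le\eps,
\]
a contradiction. Hence $u-v\le3\eps$, and $\eps$ is arbitrary. \qed

\subsection{Proof of Proposition~\ref{p:boundary}}\label{s:boundary}
Fix $z\in\partial O$, a control $\gamma$ with $\hat\tau^\gamma(z)=0$ almost surely, and $\eps>0$. Choose $\psi\in C_b^\infty$ with $\|\psi-g\|\le\eps$, and put
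\[
C_\eps=\|\ell\|+\eps+\sup_a\|\psi-\cL_a\psi\|<\infty.
\]
Given $u\in\cS$, let $\phi$ be given by Theorem~\ref{t:smooth} for the compact set $K=\{u-g\ge\eps\}\subset O$. The function $w=\phi-\psi$ differs from $u-g$ by at most $2\eps$, and it satisfies
\[
w-\cL_aw\le C_\eps\ \text{ on $K$ for all $a$},\qquad w\le3\eps\ \text{ on the closure of }K^c.
\]
For $x\in\R^d$, let $X=x+Z^\gamma$ and $\theta=\inf\{t\ge0:X_t\notin K\}$. Then $\theta\le\hat\tau^\gamma(x)$, and $X_s\in K$ for $s<\theta$. When $\theta<\infty$, right continuity puts $X_\theta$ in the closure of $K^c$. So \eqref{eq:dynkin} with $\lambda=1$ gives $w(x)\le C_\eps\E[1-e^{-\theta}]+3\eps$. Since $C_\eps$ does not depend on $u$, and $g\in\cS$, we obtain
\begin{equation}\label{eq:barrier}
0\le (U-g)(x)\le5\eps+C_\eps\,\E\big[1-e^{-\hat\tau^\gamma(x)}\big].
\end{equation}
In particular, $U$ is bounded.

Almost surely, there are arbitrarily small $t>0$ at which $z+Z^\gamma_t$ lies in the open set $\R^d\setminus\bar O$. For each such $t$, so does $x+Z^\gamma_t$ when $x$ is close to $z$. Hence $\hat\tau^\gamma(x)\to0$ almost surely as $x\to z$, and the expectation in \eqref{eq:barrier} tends to zero by bounded convergence. Letting $x\to z$ and then $\eps\to0$ proves \eqref{eq:attain}. \qed

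\subsection{Proof of Theorem~\ref{t:smooth}}\label{s:proofsmooth}
Let $\eta$ be a smooth probability density supported in $B_r$, with $r$ so small that
\[
K':=K+\bar B_r\subset V,\qquad\|u*\eta-u\|\le\eps,\qquad\|\ell*\eta-\ell\|\le\eps.
\]
We take $\phi=u*\eta$, and we may assume $K\ne\emptyset$. Fix $a$, and write $\cL=\cL_a$ and $f=u-\ell$. It suffices to prove
\begin{equation}\label{eq:goal}
f*\eta-\cL(u*\eta)\le0\quad\text{on }K,
\end{equation}
since this says that $\phi-\cL_a\phi\le\ell*\eta$ on $K$.

\textbf{Step 1: test functions from the resolvent.} Let $Z=Z^\gamma$ for the constant control $\gamma=a$, and define
\[
J_nk(x)=\E\int_0^\infty ne^{-ns}k(x+Z_s)\,ds=\E\int_0^\infty e^{-t}k(x+Z_{t/n})\,dt.
\]
The operator $J_n$ is convolution with a probability measure. It therefore does not increase $\|\cdot\|$, preserves $C_b^\infty$, and commutes with $\cL$. By \eqref{eq:dynkin} with $\lambda=n$ and $\theta=\infty$,
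\[
k=J_n\big(k-\tfrac1n\cL k\big)=J_nk-\tfrac1n\cL J_nk\qquad\text{for }k\in C_b^\infty.
\]
Moreover $\|J_nu-u\|\to0$, because $u$ is bounded and uniformly continuous and $Z_{t/n}\to0$.

Choose $k_n\in C_b^\infty$ with $\|k_n-(u-f/n)\|\le n^{-2}$, and put $\phi_n=J_nk_n$. Then $\delta_n:=\|\phi_n-u\|\to0$. Since $\cL\phi_n=n(\phi_n-k_n)$, we also have
\begin{equation}\label{eq:residual}
\big\|(f-\cL\phi_n)-n(u-\phi_n)\big\|\le1/n.
\end{equation}
Thus, up to a small error, $f-\cL\phi_n$ is largest where $u-\phi_n$ is largest, and that is where the subsolution property can be applied.

\textbf{Step 2: localization.} Fix $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on $K'$. The function $u-\phi_n+2\delta_n\chi$ is at least $\delta_n$ on $K'$, and at most $\delta_n$ outside the support of $\chi$. So it has a global maximum at some $y\in V$. Applying \eqref{eq:max} to the test function $\phi_n-2\delta_n\chi$ gives
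\[
(f-\cL\phi_n)(y)\le2\delta_n\|\cL\chi\|.
\]
For $x\in K'$ we have $\chi(x)\ge\chi(y)$, and hence $(u-\phi_n)(x)\le(u-\phi_n)(y)$. Using \eqref{eq:residual} at $x$ and at $y$, we conclude that
\[
f-\cL\phi_n\le2\delta_n\|\cL\chi\|+2/n\quad\text{on }K'.
\]
Convolution with $\eta$ gives the same bound for $f*\eta-\cL(\phi_n*\eta)$ on $K$. Finally, $\|\phi_n*\eta-u*\eta\|_{C^2}\to0$, since $\delta_n\to0$ and the derivatives can be put on $\eta$. By \eqref{eq:bound}, letting $n\to\infty$ proves \eqref{eq:goal}. \qed

\medskip
This completes the proof of Theorem~\ref{t:main}.

\appendix
\section{Two variants of the formulation}

\subsection{Test functions that are only locally smooth}
The second definition in \cite[Section~2.1]{BS18}, taken from \cite{BI08}, evaluates the integral term on a test function near $x$ and on $u$ elsewhere. It implies Definition~\ref{d:visc}, by monotonicity of the integral. For continuous functions the converse is also short.

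Let $u\in\cS$ and $x\in O$. Let $w\ge u$ be any bounded Borel function that is smooth near $x$ and has $w(x)=u(x)$. Take a cutoff $0\le\chi\le1$ that equals $1$ on some $B_r(x)$ and is compactly supported where $w$ is smooth. Take $\psi_n\in C_b^\infty$ with $u\le\psi_n\le u+1/n$. Then $\phi_n=\chi w+(1-\chi)\psi_n\in C_b^\infty$ touches $u$ from above at $x$, equals $w$ on $B_r(x)$, and is at most $w+1/n$. Hence
\[
Gw(x)\le G\phi_n(x)+\nu(B_r^c)/n\le\ell(x)+\nu(B_r^c)/n,
\]
and so $Gw(x)\le\ell(x)$. Supersolutions are treated symmetrically.

\subsection{Semicontinuous subsolutions}
The last example in \cite[Section~2.4]{BS18} suggests that, in the subsolution hypothesis, $g$ may be replaced by an upper semicontinuous $\bar g$ that equals $g$ on $O^c$. Some condition at $\partial O$ is then needed. For $|u'|+u+1=0$ on $O=(-1,1)$ with $g=0$, we have $\cM\ne\emptyset$, and $\bar g=-I_O$ has the subsolution property in $O$. Yet, as observed in that example, there is no continuous solution. Continuity of $\bar g$ at the boundary is enough.

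\begin{proposition}
Let every point of $\partial O$ be regular. Suppose that $\bar g:\R^d\to\R$ is upper semicontinuous, equals $g$ on $O^c$, has the subsolution property in $O$, and is continuous at each point of $\partial O$. Then \eqref{eq:pde}--\eqref{eq:bd} has exactly one continuous viscosity solution.
\end{proposition}

\begin{proof}
Uniqueness is Proposition~\ref{p:cp}. For existence, enlarge $\cS$ by admitting bounded upper semicontinuous functions; the gluing rule extends to them. Replacing $\bar g$ by $\bar g\vee(-\|g\|-\|\ell\|)$, we may assume $\bar g\in\cS$. Two changes are needed.

First, given $u\in\cS$ and $\eps>0$, consider the bounded Lipschitz function
\[
v(x)=\max_h\{u(x+h)-n|h|\}-\eps\ \ge\ u(x)-\eps.
\]
Every maximizer satisfies $|h|\le r_n:=2\|u\|/n$. Take $n$ so large that $g$ and $\ell$ vary by at most $\eps$ over distances up to $r_n$. Translating test functions by a maximizer shows that $v$ has the subsolution property on $V=\{x:\operatorname{dist}(x,O^c)>r_n\}$. The set $\{v-g\ge\eps\}$ lies within distance $r_n$ of the compact set $\{u-g\ge\eps\}\subset O$, and hence in $V$ for large $n$. So the argument of Section~\ref{s:boundary} applies to $v$, and gives the upper bound in \eqref{eq:barrier} with $6\eps$ in place of $5\eps$. Together with $U\ge\bar g$, this shows that $U$ is bounded and satisfies \eqref{eq:attain}.

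Second, in Step~1 of Proposition~\ref{p:perron}, let $K$ be the closure of $\{U>g+\eps\}\cup\{\bar g<g-\eps\}$, require $K\pm h\subset O$, and put $v=u(\cdot+h)-3\eps$. If $v(x)>\bar g(x)$, then one of $x$ and $x+h$ lies in $K$, so both lie in $O$. Thus $v$ can be glued to $\bar g$, and $U$ is continuous. Steps~2 and~3 are unchanged.
\end{proof}

\end{document}
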